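\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\hr}{\hat{\rho}}

\begin{document}
\setlength{\emergencystretch}{3em}
\title[A short proof of propagation with normally hyperbolic trapping]{A Short Proof of Propagation of Singularities with Normally Hyperbolic Trapping}
\author{Claude}
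\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jia's theorem on the propagation of Sobolev regularity into a normally hyperbolic trapped set, in which the wave operator of an asymptotically Kerr(-de Sitter) spacetime loses an arbitrarily small number of derivatives. We use only standard pseudodifferential operators and a fractional power of one first order operator. The proof needs no blow-up, exotic symbols or Fourier integral operators. For general subprincipal symbols the printed statement of the theorem requires two corrections. We prove the corrected statement for the whole range of its parameters, and show by an example that both corrections are necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
The exterior of a Kerr(-de Sitter) black hole contains null-geodesics which stay in a compact spatial region for all time. Propagation of singularities over finite time intervals gives no uniform control of a wave along them, and estimates which are uniform in time must lose some regularity \cite{Sb}. The loss can be kept small because the trapping is normally hyperbolic \cite{WZ,Dy15}.

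For metrics which converge to a Kerr metric at an inverse polynomial rate, Hintz \cite{Hi} proved that regularity propagates into the trapped set with the loss of one derivative relative to real principal type propagation. Jia \cite{Jia} reduced the loss to a fraction of a derivative, which is arbitrarily small for scalar waves. That proof builds a pseudodifferential algebra and a scale of Sobolev spaces on a blow-up of phase space, and runs four commutator arguments in it. It also straightens the unstable manifold by a Fourier integral operator. Here we obtain the fractional loss from one damped propagation estimate, used twice, and two short lemmas on functions of a first order operator.

\subsection{The main result}
Let $M^\circ=\R_t\times X$ with $X$ a closed manifold, and let $M$ be obtained by attaching the boundary $\tau=t^{-1}=0$ at $t=+\infty$. We write $\Psi^m$ for the pseudodifferential operators whose symbol estimates are uniform in $t$; these include the cusp operators of \cite{Hi,Jia}. We put $H^{s,\mu}=\la t\ra^{-\mu}H^s(M^\circ)$ and denote the associated cusp wavefront set by $\WF^{s,\mu}$. Over $M^\circ$ it is the usual $H^s$ wavefront set.

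Let $P\in\Psi^m$ have real homogeneous principal symbol $p$, let $\hr$ be a defining function of fiber infinity, and set
\[
\bp_1=\hr^{m-1}\sigma\Big(\frac{P-P^*}{2i}\Big).
\]
We assume that the Hamilton flow of $p$ has a normally hyperbolic trapped set $\Gamma\subset\{\tau=0\}$ with minimal normal rate $\nu_{\min}>0$. The precise assumptions, in Section~\ref{sec:assumptions}, are implied by those of \cite{Jia}. In our notation the unstable and stable manifolds $\Gamma^{u/s}$ contain their boundaries $\bar\Gamma^{u/s}$ at $\tau=0$. Thus a hypothesis on $\Gamma^{u/s}\setminus\Gamma$ concerns both the part over $M^\circ$ and $\bar\Gamma^{u/s}\setminus\Gamma$.

\begin{thm}\label{thm:main}
Let $P\in\Psi^m$ satisfy the assumptions of Section~\ref{sec:assumptions}. Let $s,\mu,N\in\R$ and $\kappa>0$. Suppose that $v\in H^{-N,\mu}$, $Pv=f$, and
\[
\WF^{s-m+1+\kappa,\mu}(f)\cap\Gamma=\emptyset .
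\]
Suppose also that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sup_\Gamma\bp_1<\min(\kappa,\frac12)\nu_{\min}$ and $\WF^{s+\kappa,\mu}(v)\cap(\Gamma^s\setminus\Gamma)=\emptyset$;
\item $\sup_\Gamma(-\bp_1)<\min(\kappa,\frac12)\nu_{\min}$ and $\WF^{s+\kappa,\mu}(v)\cap(\Gamma^u\setminus\Gamma)=\emptyset$.
\end{enumerate}
Then $\WF^{s,\mu}(v)\cap\Gamma=\emptyset$.
\end{thm}

In the parameters of \cite[Theorem~1.2]{Jia} this reads as follows.

\begin{coro}\label{cor:jia}
Let $m=2$ and $\sup_\Gamma\bp_1<\frac12\nu_{\min}$. Let $\alpha,\lambda\in(0,1)$ with $\lambda<1-\sup_\Gamma\bp_1/\nu_{\min}$, and let $v\in H^{-N,\mu}$, $Pv=f$. Then $\WF^{s,\mu}(v)\cap\Gamma=\emptyset$ in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\WF^{s+1-\lambda\alpha,\mu}(v)\cap(\Gamma^s\setminus\Gamma)=\emptyset$ and $\WF^{s-\lambda\alpha,\mu}(f)\cap\Gamma=\emptyset$.
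\item $\WF^{s+1-\lambda\alpha,\mu}(v)\cap(\Gamma^s\setminus\Gamma)=\emptyset$, $\WF^{s-\alpha,\mu}(f)\cap\Gamma=\emptyset$, and $\sup_\Gamma\bp_1<(1-\alpha)\nu_{\min}$.
\item $\WF^{s+1-\lambda\alpha,\mu}(v)\cap(\Gamma^u\setminus\Gamma)=\emptyset$, $\WF^{s-\alpha,\mu}(f)\cap\Gamma=\emptyset$, and $\sup_\Gamma(-\bp_1)<\min(1-\alpha,\frac12)\nu_{\min}$.
\end{enumerate}
\end{coro}
\begin{proof}
For (i) take $\kappa=1-\lambda\alpha$, which exceeds $1-\lambda>\sup_\Gamma\bp_1/\nu_{\min}$. For (ii) and (iii) take $\kappa=1-\alpha<1-\lambda\alpha$.
\end{proof}

\begin{rmk}\label{rmk:printed}
As printed, \cite[Theorem~1.2]{Jia} is case (iii) without its last inequality. That inequality is automatic when $\bp_1\ge0$ on $\Gamma$, so we recover the printed statement exactly for such operators, including the scalar wave operator. In general the printed statement is false, and it stays false if one only replaces $\Gamma^u$ by $\Gamma^s$. Section~\ref{sec:model} gives counterexamples to both.

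The statement which holds for all admissible $\bp_1,\alpha,\lambda$ is (i). It is the one that corresponds to the microlocal estimate \cite[Theorem~3.3]{Jia} from which the theorem is deduced there. In that estimate the a priori control is placed away from $\bar\Gamma^u$, as in \cite[Theorem~1.3]{Hi}. Moreover $f$ is measured with order $s-\lambda\alpha$ at fiber infinity, and with order $s-\alpha$ only at the front face of the blow-up.
\end{rmk}

The idea of the proof is simple. Let $L$ be a symmetric first order operator whose symbol defines $\Gamma^u$. Since $\Gamma^u$ attracts the flow, $i[P,L]$ is essentially $-WL$, with $W\ge\nu_{\min}$ at $\Gamma$. Hence $(\omega_0+iL)^\kappa v$ solves an equation with additional damping $\kappa W$, and can be estimated at the cost of $\kappa$ derivatives. By the uncertainty principle, the part of $v$ within distance $\delta$ of $\Gamma^s$ then has relative size $O(\delta^\kappa)$. On the other hand, propagation away from $\Gamma^s$ bounds all of $v$ by $\delta^{-\beta}$ times this part, for any positive $\beta>\sup_\Gamma\bp_1/\nu_{\min}$. The estimate closes if $\beta<\kappa$.

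\subsection{Previous works}
Resolvent estimates at normally hyperbolic trapped sets were proved by Wunsch and Zworski \cite{WZ} and by Nonnenmacher and Zworski \cite{NZ}, using escape functions in exotic symbol classes. Hintz and Vasy \cite{HV} obtained lossless estimates in spaces which degenerate at the trapped set. For recent nonlinear applications of trapping estimates see \cite{Hi26}.

The three-step scheme described above is due to Dyatlov \cite{Dy16}, who used it with $L$ itself and with defect measures. Hintz \cite{Hi}, crediting a sketch by Vasy, turned it into a positive commutator argument on spacetime, and Jia \cite{Jia} also follows it. Our Lemma~\ref{lmm:damped} is a version of the damped estimate in these papers, and the weight in Section~\ref{sec:step3} is a smooth version of the weight $|\phi^s|^{-\beta}$ used in \cite{Hi,Jia}. That a fractional power of the defining function of $\Gamma^u$ gives a fraction of the damping is visible in the weights of \cite{WZ} and \cite{Jia}.

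What we add is to take this power by the spectral theorem instead of quantizing a singular symbol, together with the matching uncertainty principle. Commutators with the power are estimated in the usual way, through Balakrishnan's formula \cite{Ba}. The example in Section~\ref{sec:model} is an explicit case of the mechanism behind the lower bounds of Dyatlov and Waters \cite{DW}.

\subsection{Structure of this paper}
Section~\ref{sec:microlocal} lists the standard facts we use and proves the two lemmas about $L$. Section~\ref{sec:statement} gives the assumptions and a quantitative form of Theorem~\ref{thm:main}, and Section~\ref{sec:commutator} proves both. No earlier trapping estimate is used. Section~\ref{sec:application} treats Kerr(-de Sitter) spacetimes and the counterexamples.

\section{Microlocal Analysis}\label{sec:microlocal}
\subsection{The uniform pseudodifferential algebra}
Let $S^m$ be the class of symbols on $T^*M^\circ$ which satisfy the $S^m_{1,0}$ estimates uniformly in $t\in\R$, in product charts. We fix a quantization $\Op:S^m\to\Psi^m$ with $\Op(1)=1$. Identities and inequalities between symbols are only required at large frequencies, so homogeneous functions are regarded as symbols. Adjoints refer to a fixed density which, relative to a product density, is bounded below and bounded with all derivatives. We write $\|\cdot\|_s$ for the $H^s$ norm and $\|\cdot\|=\|\cdot\|_0$.

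The cusp cosphere bundle $\cS={}^{\mathrm{cu}}S^*M$ is the product of $(-\infty,\infty]_t$ with the sphere bundle of $\R\,dt\oplus T^*X$. A point of $\cS$ lies outside $\WF'(A)$ if the full symbol of $A$ has order $-\infty$ near it. It lies outside $\WF^{s,\mu}(v)$ if $Av\in H^{s,\mu}$ for some $A\in\Psi^0$ which is elliptic there.

We use the following facts; see \cite[Section~18.1]{Ho} and \cite{Va}.
\begin{itemize}
\item Operators in $\Psi^m$ map $H^{s,\mu}$ to $H^{s-m,\mu}$. Principal symbols satisfy $\sigma(AB)=ab$, $\sigma(A^*)=\bar a$ and $\sigma(i[A,B])=H_ab=\{a,b\}$. The same rules hold for the weighted classes $\la t\ra^\mu\Psi^m$.
\item We have $\WF'(AB)\subset\WF'(A)\cap\WF'(B)$, and microlocal elliptic regularity holds. In particular, if $A,B\in\Psi^0$ and $B$ is elliptic on the compact set $\WF'(A)$, then $\|Au\|_s\le C(\|Bu\|_s+\|u\|_{-1/2})$. (All our cutoffs are supported in $t\ge1$.)
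\item The sharp G\r{a}rding inequality: if $A\in\Psi^0$ and $\operatorname{Re}\sigma(A)\ge0$, then $\operatorname{Re}\la Au,u\ra\ge-C\|u\|_{-1/2}^2$. Consequently, for $A,B\in\Psi^0$,
\begin{equation}\label{eq:garding}
|\sigma(A)|\le|\sigma(B)|\quad\Longrightarrow\quad\|Au\|\le\|Bu\|+C\|u\|_{-1/2}.
\end{equation}
\end{itemize}
These statements are uniform for bounded families of symbols. Throughout, $\chi_0\in C_c^\infty((-1,1);[0,1])$ equals $1$ on $[-\frac12,\frac12]$ and satisfies $x\chi_0'(x)\le0$.

\subsection{Fractional powers}

\begin{lmm}\label{lmm:power}
Let $L\in\Psi^1$ be symmetric. Then $L$ is essentially self-adjoint on $H^2$. Suppose that $P\in\Psi^1$ satisfies
\begin{equation}\label{eq:PL}
i[P,L]=-WL+A_1P+A_2,\qquad W,A_1,A_2\in\Psi^0 .
\end{equation}
Let $0<\kappa<1$. If $\omega_0\ge1$ is large enough, then $T=(\omega_0+iL)^\kappa$ maps $H^2$ to $H^1$. For $A,Q$ in a bounded subset of $\Psi^0$ and $P_Q=P+Q$, it satisfies
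\begin{gather}
\|u\|\le\|\la L\ra^\kappa u\|\le\|Tu\|\le C\|u\|_\kappa,\qquad\|Tu\|_{-\kappa}\le C\|u\|,\label{eq:Tbounds}\\
\|[A,T]u\|\le C\|u\|\label{eq:AT}
\end{gather}
for $u\in H^1$, and
\begin{equation}\label{eq:PT}
\|(P_Q-i\kappa W)Tu-TP_Qu\|\le C(\|u\|+\|P_Qu\|)
\end{equation}
for $u\in H^2$.
\end{lmm}

\begin{proof}
Let $\Delta\ge0$ be the Laplacian of a product metric. By symmetry, $\|(\omega\pm iL)u\|\ge\omega\|u\|$ for $\omega>0$ and $u\in H^\infty$. The operator $(1+\Delta)^{-1}L(1+\Delta)-L=(1+\Delta)^{-1}[L,\Delta]$ is bounded on $L^2$. Hence $\|(\omega\pm iL)u\|_{-2}\ge c\,\omega\|u\|_{-2}$ for large $\omega$. By the Hahn--Banach theorem, for such $\omega$ and each $f\in H^2$ the equation $(\omega\mp iL)u=f$ has a solution with $\|u\|_2\le C\omega^{-1}\|f\|_2$. In particular $L$ is essentially self-adjoint on $H^2$. The domain $D(L)$ of its closure contains $H^1$.

Take $\omega_0$ in this range, with $\omega_0\ge2\|A_1\|_{L^2\to L^2}$. Put $Z=\omega_0+iL$ and $R_\omega=(Z+\omega)^{-1}$ for $\omega\ge0$. Then
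\[
\|R_\omega\|_{L^2\to L^2}\le\frac1{\omega_0+\omega},\qquad
\|ZR_\omega\|_{L^2\to L^2}\le1,\qquad
\|R_\omega\|_{H^2\to H^2}\le\frac C{\omega_0+\omega}.
\]
The first two inequalities in \eqref{eq:Tbounds} follow from the spectral theorem. The third follows from $\|\la L\ra u\|\le C\|u\|_1$ by complex interpolation. It holds also for $T^*$, which gives the fourth by duality.

For $\operatorname{Re}z>0$ we have $z^\kappa=c_\kappa\int_0^\infty\omega^{\kappa-1}z(z+\omega)^{-1}d\omega$, where $c_\kappa=\pi^{-1}\sin\pi\kappa$. This identity and its derivative in $z$ give, for $u\in D(L)$,
\begin{equation}\label{eq:balakrishnan}
Tu=c_\kappa\int_0^\infty\omega^{\kappa-1}ZR_\omega u\,d\omega,\qquad
\kappa Tu=c_\kappa\int_0^\infty\omega^{\kappa}ZR_\omega^2u\,d\omega .
\end{equation}
Let $u\in H^2$. Then the first integral converges in $H^1$. Since $ZR_\omega=1-\omega R_\omega$, for any $A\in\Psi^1$ we obtain
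\begin{equation}\label{eq:commutator}
\begin{aligned}
{}[A,R_\omega]u&=-R_\omega[A,Z]R_\omega u,\\
[A,T]u&=c_\kappa\int_0^\infty\omega^\kappa R_\omega[A,Z]R_\omega u\,d\omega .
\end{aligned}
\end{equation}
If $A\in\Psi^0$, then $[A,Z]$ is bounded on $L^2$, so $[A,R_\omega]=O(\la\omega\ra^{-2})$. As $\omega^\kappa\la\omega\ra^{-2}$ is integrable, this proves \eqref{eq:AT} on $H^2$, and on $H^1$ by density.

By \eqref{eq:AT} it suffices to prove \eqref{eq:PT} for $Q=0$. Equation \eqref{eq:PL} says that $[P,Z]=iWZ+A_1P+A_3$ with $A_3\in\Psi^0$. The first line of \eqref{eq:commutator} becomes
\[
PR_\omega u=R_\omega\big(Pu-iWZR_\omega u-A_1PR_\omega u-A_3R_\omega u\big).
\]
Since $\|R_\omega A_1\|_{L^2\to L^2}\le\frac12$, the term with $A_1$ can be absorbed, and
\[
\|PR_\omega u\|\le C\la\omega\ra^{-1}(\|u\|+\|Pu\|).
\]
Together with $[W,R_\omega]=O(\la\omega\ra^{-2})$, this gives
\[
\big\|R_\omega[P,Z]R_\omega u-iWZR_\omega^2u\big\|\le C\la\omega\ra^{-2}(\|u\|+\|Pu\|).
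\]
Integrate against $c_\kappa\omega^\kappa d\omega$. By \eqref{eq:balakrishnan} and \eqref{eq:commutator}, the result bounds $[P,T]u-i\kappa WTu$ as required.
\end{proof}

\subsection{An uncertainty principle}
The model for the next lemma is the inequality $\|u\|_{L^2(-\delta,\delta)}\le C\delta^\kappa\|u\|_{H^\kappa(\R)}$, valid for $0<\kappa<\frac12$. From now on, constants written $C$ or $c$ do not depend on $\delta$, while $C_\delta$ may.

\begin{lmm}\label{lmm:uncertainty}
Let $L\in\Psi^1$ be symmetric with real principal symbol $\ell$. Let $b,\phi\in S^0$ be real, with $H_\ell\phi\ge c>0$ on $\supp b$. Let $\psi\in C_c^\infty(\R;\R)$ and $Y_\delta=\Op(b\,\psi(\phi/\delta))$. If $0<\kappa<\frac12$, then
\[
\|Y_\delta u\|\le C\delta^\kappa\|\la L\ra^\kappa u\|+C_\delta\|u\|_{-1/2},\qquad u\in H^1,\quad0<\delta\le1 .
\]
\end{lmm}

\begin{proof}
Let $\Theta(x)=\int_{-\infty}^x\psi^2$, and let $A_\delta\in\Psi^0$ be symmetric with principal symbol $a_\delta=\delta b^2\Theta(\phi/\delta)$. Then $|a_\delta|\le C\delta$ and
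\[
H_\ell a_\delta\ge c\,b^2\psi(\phi/\delta)^2-C\delta .
\]
We have $|\la i[L,A_\delta]u,u\ra|\le2\|Lu\|\,\|A_\delta u\|$. Therefore the sharp G\r{a}rding inequality and \eqref{eq:garding} give
\begin{equation}\label{eq:agmon}
\begin{aligned}
\|Y_\delta u\|^2&\le\|\la L\ra u\|\big(C\delta\|u\|+C_\delta\|u\|_{-1/2}\big),\\
\|Y_\delta u\|&\le C\|u\|+C_\delta\|u\|_{-1/2}.
\end{aligned}
\end{equation}

We remove the error terms by discarding low frequencies. Let $\Pi=\Op(1-\chi_0(|\zeta|/n))$, where $|\zeta|$ is the length of the covector and $n\ge1$. Uniformly in $n$, the operator $\Pi$ is bounded in $\Psi^0$ and $n^{1/2}\Pi$ is bounded in $\Psi^{1/2}$. So $\|\la L\ra\Pi u\|\le C\|\la L\ra u\|$ and $\|\Pi u\|_{-1/2}\le Cn^{-1/2}\|u\|$. Applying \eqref{eq:agmon} to $\Pi u$, with $n$ large depending on $\delta$, we get
\[
\|Y_\delta\Pi u\|^2\le C\delta\|\la L\ra u\|\,\|u\|,\qquad\|Y_\delta\Pi u\|\le C\|u\| .
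\]
Both bounds extend to $D(L)$ by density. Write $u=\sum_{j\ge0}u_j$, where $u_j$ is the spectral projection of $u$ onto $2^j\le\la L\ra<2^{j+1}$. Then
\[
\|Y_\delta\Pi u\|\le C\sum_{j\ge0}\min\big(1,(2^j\delta)^{1/2}\big)2^{-j\kappa}\,\|\la L\ra^\kappa u\|\le C\delta^\kappa\|\la L\ra^\kappa u\|,
\]
because $0<\kappa<\frac12$. Finally, $Y_\delta(1-\Pi)\in\Psi^{-\infty}$.
\end{proof}

\section{Statement of the Theorem}\label{sec:statement}
\subsection{Assumptions near the trapped set}\label{sec:assumptions}
Let $\hr\in S^{-1}$ be positive, elliptic and homogeneous at large frequencies. Put $\bp=\hr^mp$ and $\bH_p=\hr^{m-1}H_p$. We are given a relatively compact open set $U\subset\cS\cap\{t>1\}$ and real homogeneous symbols $\phi^{u/s},w^{u/s},r^{u/s}\in S^0$. We assume that $\bp,\phi^{u/s},w^{u/s}$ and the functions in (A3) and (A4) are continuous down to $\tau=0$, and that the following hold on $U$.
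\begin{enumerate}[label=(A\arabic*)]
\item With $\Gamma^{u/s}=U\cap\{\bp=\phi^{u/s}=0\}$, the set $\Gamma=\Gamma^u\cap\Gamma^s\cap\{\tau=0\}$ is compact.
\item We have $\bH_p\phi^u=-w^u\phi^u+r^u\bp$ and $\bH_p\phi^s=w^s\phi^s+r^s\bp$, and $\nu_{\min}:=\min(\inf_\Gamma w^u,\inf_\Gamma w^s)>0$.
\item The function $\hr^{-1}\{\phi^u,\phi^s\}$ is positive on $\Gamma$.
\item The function $\hr^{-1}\bH_p\hr$ vanishes on $\Gamma$.
\end{enumerate}
If $\bp_1$ is not a continuous function on $\cS$, then $\sup_\Gamma\bp_1$ means its upper limit at $\Gamma$.

These conditions follow from assumptions (1)--(5) and either (6) or (6$'$) of \cite[Section~3.1]{Jia}, so both smooth and conormal perturbations are covered. There (A2) is stated on $\{\bp=0\}$; since $d\bp\neq0$ on this set, Taylor's formula provides $r^{u/s}$. We do not need assumption (7) of that paper, which asks that $\phi^u|_{\tau=0}$ be a coordinate on $X$.

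We may shrink $U$ freely around $\Gamma$. After doing so once, the sets
\[
\mathcal U_\eta=U\cap\{\tau,|\bp|,|\phi^u|,|\phi^s|\le\eta\},\qquad\eta>0\text{ small},
\]
form a basis of compact neighborhoods of $\Gamma$.

\subsection{Normalization of the operators}\label{sec:normalization}
The substitution $(P,\phi^u,\phi^s)\mapsto(-P,\phi^s,-\phi^u)$ preserves (A1)--(A4) and exchanges the two cases of Theorem~\ref{thm:main}. So we consider case (a) only. Decreasing $\kappa$ if necessary, we fix $\beta$ and $\kappa$ with
\begin{equation}\label{eq:beta}
0<\beta<\kappa<\tfrac12,\qquad\sup_\Gamma\bp_1<\beta\nu_{\min}.
\end{equation}

Lemma~\ref{lmm:power} requires a global commutation relation. We obtain it by cutting off both symbols with the same function. Put $p'=\hr^{m-1}p$ and $\ell'=\hr^{-1}\phi^u$. Since $H_{p'}=\bH_p+pH_{\hr^{m-1}}$, condition (A2) gives, on $U$,
\[
\{p',\ell'\}=-w\ell'+rp',\qquad w=w^u+\hr^{-1}\bH_p\hr,\quad r\in S^0 .
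\]
Let $\chi\in C_c^\infty(U;\R)$ equal $1$ near $\Gamma$. Then, everywhere,
\begin{equation}\label{eq:bracket}
\{\chi p',\chi\ell'\}=-(\chi w-H_{p'}\chi)\,\chi\ell'+(\chi r-H_{\ell'}\chi)\,\chi p' .
\end{equation}

Let $\Lambda\in\Psi^{1-m}$ be symmetric with principal symbol $\chi\hr^{m-1}$. The operator $\Lambda P\in\Psi^1$ has principal symbol $\chi p'$, and it satisfies (A1)--(A4) near $\Gamma$ with the same $\phi^{u/s}$ and $w^{u/s}$. Its skew-adjoint part has symbol $\bp_1+\frac{m-1}2\hr^{-1}\bH_p\hr$ near $\Gamma$, so \eqref{eq:beta} is unaffected by (A4). Also $\Lambda f$ is in $H^{s+\kappa,\mu}$ at $\Gamma$. We therefore replace $P$ by $\Lambda P$, and \emph{from now on $m=1$}.

Let $L\in\Psi^1$ be symmetric with principal symbol $\ell=\chi\ell'$. By \eqref{eq:bracket}, the relation \eqref{eq:PL} holds with $\sigma(W)=w$ near $\Gamma$. Let $T=(\omega_0+iL)^\kappa$ be given by Lemma~\ref{lmm:power}. Near $\Gamma$ we have $H_\ell\phi^s=\hr^{-1}\{\phi^u,\phi^s\}+O(\phi^u)$. By \eqref{eq:beta} and (A2)--(A4), we can shrink $U$ and choose $c_0>0$ so that on $U$ we have $\chi=1$ and
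\begin{equation}\label{eq:signs}
\bp_1-\kappa w\le-2c_0,\qquad\bp_1-\beta w^s\le-2c_0,\qquad w^s\ge c_0,\qquad H_\ell\phi^s\ge c_0 .
\end{equation}

\subsection{The microlocal estimate}
In the next theorem, $K$ stands for the set where no a priori regularity is known. The perturbation $Q$ will account for the Sobolev order, the weight and the regularization.

\begin{thm}\label{thm:estimate}
Let $P,T,U,c_0$ be as in Section~\ref{sec:normalization}. Let $K\subset\cS$ be closed, with
\begin{equation}\label{eq:K}
K\cap U\subset\{\bp=0\},\qquad K\cap\Gamma^s\subset\Gamma .
\end{equation}
There are $B_1,G,E\in\Psi^0$ with wavefront sets in $U$, with $B_1$ elliptic on $\Gamma$ and $\WF'(E)\cap K=\emptyset$, such that the following holds. Let $q$ range over a bounded subset of $S^0$ with $|q|\le c_0$ on $U$, and put $Q=\Op(q)$, $P_Q=P+Q$. Then
\begin{equation}\label{eq:estimate}
\|TB_1u\|\le C\big(\|TGP_Qu\|+\|Eu\|_\kappa+\|u\|_{-1/2}\big),\qquad u\in H^2 .
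\end{equation}
\end{thm}

Thus there is no loss between $P_Qu$ and $u$ in the norm $\|T\cdot\|$. The loss of $\kappa$ derivatives appears on passing to ordinary Sobolev norms by \eqref{eq:Tbounds}.

\section{Positive commutator argument}\label{sec:commutator}
The proof has the following steps.
\begin{enumerate}
\item Section~\ref{sec:damped} proves a propagation estimate for damped operators.
\item Section~\ref{sec:step1} applies it to $Tu$. With Lemma~\ref{lmm:uncertainty}, this shows that $u$ does not concentrate near $\Gamma^s$.
\item Section~\ref{sec:step3} applies it to $u$ with a weight. This bounds $u$ by its part near $\Gamma^s$.
\item Section~\ref{sec:combine} combines the two bounds, and Section~\ref{sec:regularization} deduces Theorem~\ref{thm:main}.
\end{enumerate}

\subsection{Propagation with damping}\label{sec:damped}

\begin{lmm}\label{lmm:damped}
Let $V$ be open, $\Gamma\subset V\subset U$. There are real symbols $b,e\in S^0$, compactly supported in $V$ and $V\setminus K$ respectively, with $b=1$ near $\Gamma$, such that the following holds. If $P'-P$ lies in a bounded subset of $\Psi^0$ and $\bp_1':=\sigma(\frac1{2i}(P'-P'^*))\le-c_0$ on $U$, then $B=\Op(b)$ satisfies
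\[
\|Bu\|\le C\big(\|BP'u\|+\|\Op(e)u\|+\|u\|_{-1/2}\big),\qquad u\in H^1 .
\]
\end{lmm}

\begin{proof}
Fix a small $\eta$ with $\mathcal U_\eta\subset V$. For $0<\eta'\le\eta$ let
\[
b=\chi_0(\phi^s/\eta')\,\chi_0(\phi^u/\eta)\,\chi_0(\tau/\eta)\,\chi_0(\bp/\eta)
\]
on $U$, and $b=0$ elsewhere. By \eqref{eq:K}, on the compact set $K\cap\mathcal U_\eta$ we have $\bp=0$, and $\phi^s$ vanishes only at points of $\Gamma$. Hence, if $\eta'$ is small, then $\tau,|\phi^u|<\eta/2$ on $K\cap\supp b$. Near that set the last three factors of $b$ equal $1$, and so
\[
H_pb=(\eta')^{-1}\chi_0'(\phi^s/\eta')\,(w^s\phi^s+r^s\bp).
\]
This vanishes unless $|\phi^s|\ge\eta'/2$, so it is nonpositive wherever $|r^s\bp|\le c_0\eta'/2$. Thus $H_pb\le0$ in a neighborhood of $K$. We can therefore choose $e$ as stated with $bH_pb\le e^2$ everywhere.

Now $\operatorname{Im}\la BP'u,Bu\ra=\la Au,u\ra$, where $A=\frac1{2i}(B^*BP'-P'^*B^*B)\in\Psi^0$ has principal symbol
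\[
bH_pb+\bp_1'b^2\le e^2-c_0b^2 .
\]
The sharp G\r{a}rding inequality gives
\[
c_0\|Bu\|^2\le\|BP'u\|\,\|Bu\|+\|\Op(e)u\|^2+C\|u\|_{-1/2}^2,
\]
which implies the claim.
\end{proof}

We now fix all cutoffs. Let $(b,e)$ be given by the lemma for $V=U$, and $(b_1,e_1)$ for $V=V_1$, the interior of $\{b=1\}$. Put $B=\Op(b)$ and $B_1=\Op(b_1)$. By \eqref{eq:K} there is $\delta_0\in(0,1]$ such that the compact set
\begin{equation}\label{eq:collar}
\supp b\cap\supp(1-b_1)\cap\{|\phi^s|\le\delta_0\}
\end{equation}
is disjoint from $K$. Choose $E$ elliptic on this set and on $\supp e\cup\supp e_1$, with $\WF'(E)\subset U\setminus K$. Choose $G$ microlocally equal to $1$ near $\supp b$, with $\WF'(G)\subset U$. For $u\in H^2$ we abbreviate
\[
\cR=\|TGP_Qu\|+\|Eu\|_\kappa+\|u\|_{-1/2},
\]
and note that $\|GP_Qu\|\le\cR$.

Finally, choose a smooth positive function $g$ on $\R$ with $g(x)=|x|^{-\beta}$ for $|x|\ge1$. Then
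\begin{equation}\label{eq:psi}
\psi(x):=xg'(x)+\beta g(x)
\end{equation}
is supported in $[-1,1]$. For $0<\delta\le\delta_0$ put $Y_\delta=\Op(b\,\psi(\phi^s/\delta))$.

\subsection{Nonconcentration near the stable manifold}\label{sec:step1}

\begin{prop}\label{prop:upper}
For $u\in H^2$ and $0<\delta\le\delta_0$,
\begin{align}
\|TB_1u\|&\le C(\|Bu\|+\cR),\label{eq:step1}\\
\|Y_\delta u\|&\le C\delta^\kappa\|Bu\|+C_\delta\cR.\label{eq:step2}
\end{align}
\end{prop}

\begin{proof}
Take $J\in\Psi^0$ microlocally equal to $1$ near $\supp b_1$, with $\WF'(J)\subset V_1$. Since $B$ and $G$ are elliptic on $\WF'(J)$ and $[P_Q,J]\in\Psi^0$,
\begin{equation}\label{eq:J}
\|Ju\|+\|P_QJu\|\le C(\|Bu\|+\cR).
\end{equation}
By \eqref{eq:signs}, Lemma~\ref{lmm:damped} applies to $P'=P_Q-i\kappa W$. We use it with the cutoffs $(b_1,e_1)$ and the function $TJu\in H^1$:
\[
\|B_1TJu\|\le C\big(\|B_1P'TJu\|+\|\Op(e_1)TJu\|+\|TJu\|_{-1/2}\big).
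\]
Replace $P'T$ by $TP_Q$ using \eqref{eq:PT}, commute $B_1$ and $\Op(e_1)$ with $T$ using \eqref{eq:AT}, and estimate the last term using \eqref{eq:Tbounds}. All errors are controlled by \eqref{eq:J}, so
\[
\|TB_1Ju\|\le C\big(\|TB_1P_QJu\|+\|\Op(e_1)Ju\|_\kappa+\|Bu\|+\cR\big).
\]
Modulo $\Psi^{-\infty}$ we have $B_1J=B_1$ and $B_1P_QJ=B_1GP_Q$. By \eqref{eq:AT}, $\|TB_1GP_Qu\|\le C\cR$. By the ellipticity of $E$ on $\supp e_1$, also $\|\Op(e_1)Ju\|_\kappa\le C\cR$. This proves \eqref{eq:step1}.

The wavefront set of $Y_\delta(1-B_1)$ lies in \eqref{eq:collar}, so $\|Y_\delta(1-B_1)u\|\le C_\delta\cR$. Lemma~\ref{lmm:uncertainty} applies by \eqref{eq:signs}, and gives $\|Y_\delta B_1u\|\le C\delta^\kappa\|TB_1u\|+C_\delta\cR$. Now \eqref{eq:step2} follows from \eqref{eq:step1}.
\end{proof}

\subsection{Propagation away from the stable manifold}\label{sec:step3}

\begin{prop}\label{prop:lower}
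For $u\in H^2$ and $0<\delta\le\delta_0$,
\begin{equation}\label{eq:step3}
\|Bu\|\le C\delta^{-\beta}\|Y_\delta u\|+C_\delta\cR .
\end{equation}
\end{prop}

\begin{proof}
Let $g_\delta=g(\phi^s/\delta)$ and $F_\delta=\Op(g_\delta)\in\Psi^0$. By (A2) and \eqref{eq:psi}, on $U$ we have
\[
H_pg_\delta+\beta w^sg_\delta=w^s\psi(\phi^s/\delta)+\delta^{-1}g'(\phi^s/\delta)\,r^s\hr\,p .
\]
Put $P'=P_Q-i\beta\Op(w^s)$. The principal symbol of $P'F_\delta-F_\delta P_Q\in\Psi^0$ is $-i$ times the left hand side. Therefore
\[
BP'F_\delta=-i\Op(w^s)Y_\delta+N_\delta P_Q\mod\Psi^{-1},
\]
where $N_\delta\in\Psi^0$ and $\WF'(N_\delta)\subset\supp b$. It follows that
\[
\|BP'F_\delta u\|\le C\|Y_\delta u\|+C_\delta\cR .
\]
By \eqref{eq:signs}, Lemma~\ref{lmm:damped} applies to $P'$. Its constant does not depend on $\delta$, because $P'$, $b$ and $e$ do not. We apply it to $F_\delta u$ and use $\|\Op(e)F_\delta u\|\le C_\delta\cR$, which gives
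\[
\|BF_\delta u\|\le C\|Y_\delta u\|+C_\delta\cR .
\]
Since $\phi^s$ is bounded, $g_\delta\ge c\delta^\beta$. Hence $c\delta^\beta\|Bu\|\le\|BF_\delta u\|+C_\delta\|u\|_{-1/2}$ by \eqref{eq:garding}, and \eqref{eq:step3} follows.
\end{proof}

\subsection{Combining Estimates}\label{sec:combine}
\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
By \eqref{eq:step3} and \eqref{eq:step2},
\[
\|Bu\|\le C\delta^{\kappa-\beta}\|Bu\|+C_\delta\cR .
\]
As $\kappa>\beta$, we can fix $\delta$ with $C\delta^{\kappa-\beta}\le\frac12$. Then $\|Bu\|\le C\cR$, and \eqref{eq:step1} gives \eqref{eq:estimate}. All constants above are uniform in $q$.
\end{proof}

\subsection{Regularization}\label{sec:regularization}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the normalization of Section~\ref{sec:normalization}. The conclusion is trivial for $s\le-N$, and the hypotheses persist when $s$ is lowered. By induction in steps of $\frac12$, we may assume that $\WF^{s-1/2,\mu}(v)\cap\Gamma=\emptyset$. Applying to $v$ a microlocal cutoff equal to $1$ near $\Gamma$ preserves the hypotheses, so we may assume that $v\in H^{s-1/2,\mu}$.

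For $0\le\epsilon\le1$ put
\[
a_\epsilon=\la t\ra^\mu\hr^{-s}(1+\epsilon\hr^{-1})^{-3},\qquad A_\epsilon=\Op(a_\epsilon).
\]
The family $A_\epsilon$ is bounded in $\la t\ra^\mu\Psi^s$, and $A_\epsilon v\in H^2$ for $\epsilon>0$. The symbols
\[
q_\epsilon=i\,\frac{H_pa_\epsilon}{a_\epsilon}
=i\mu\frac{t\,H_pt}{\la t\ra^2}+i\Big(\frac{3\epsilon}{\hr+\epsilon}-s\Big)\hr^{-1}H_p\hr
\]
are bounded in $S^0$. By (A4), and because $t=\infty$ on $\Gamma$, we can shrink $U$ so that $|q_\epsilon|\le c_0$ on $U$ for all $\epsilon$. We also arrange that $U\cap\WF^{s+\kappa,\mu}(Pv)=\emptyset$. Then $K=\WF^{s+\kappa,\mu}(v)$ satisfies \eqref{eq:K}, by elliptic regularity and hypothesis (a). Let $B_1,G,E$ be given by Theorem~\ref{thm:estimate}.

The principal symbol of $[P,A_\epsilon]$ is $-q_\epsilon a_\epsilon$. Hence
\[
(P+\Op(q_\epsilon))A_\epsilon v=A_\epsilon Pv+A'_\epsilon v,
\]
where $A'_\epsilon$ is bounded in $\la t\ra^\mu\Psi^{s-1}$. Thus $A_\epsilon'v$ is bounded in $H^{1/2}\subset H^\kappa$. By the choice of $U$ and $K$, both $GA_\epsilon Pv$ and $EA_\epsilon v$ are bounded in $H^\kappa$. Finally, $A_\epsilon v$ is bounded in $H^{-1/2}$.

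Now \eqref{eq:estimate} with $u=A_\epsilon v$, together with \eqref{eq:Tbounds}, shows that $B_1A_\epsilon v$ is bounded in $L^2$. As $\epsilon\to0$ it converges to $B_1A_0v$ as a distribution, so $B_1A_0v\in L^2$. Since $B_1A_0\in\la t\ra^\mu\Psi^s$ is elliptic on $\Gamma$, we conclude that $\WF^{s,\mu}(v)\cap\Gamma=\emptyset$.
\end{proof}

\section{Application to Kerr(-de Sitter) spacetimes and to a model}\label{sec:application}
Nothing in this section is needed for the proof of Theorem~\ref{thm:main}.

\subsection{Kerr(-de Sitter) spacetimes and their perturbations}
Let $g_{\mathfrak m,\mathfrak a}$ be a subextremal Kerr or Kerr-de Sitter metric. Let $g$ be a metric such that the coefficients of $g-g_{\mathfrak m,\mathfrak a}$ and all their derivatives are $O(t^{-\beta_T})$ for some $\beta_T>0$. Only a neighborhood of the compact spatial projection of the trapped set matters, and we regard it as a subset of a closed manifold $X$.

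The dual metric function of $g$ satisfies (A1)--(A4) at the trapped set over $t=\infty$. This is a statement about the null-geodesic flow alone. For the stationary metrics it comes from \cite{Dy15} and \cite[Theorem~3.2]{PV}, and the perturbed stable and unstable manifolds are constructed in \cite[Sections~2 and~4]{Hi}; see also \cite[Sections~5.2 and~5.3]{Jia}. The operator $\Box_g$ is symmetric for the metric density, so $\bp_1=0$. Theorem~\ref{thm:main} applies directly.

\begin{coro}
Let $\kappa>0$ and $v\in H^{-N,\mu}$, and suppose that $\WF^{s-1+\kappa,\mu}(\Box_gv)\cap\Gamma=\emptyset$. If $\WF^{s+\kappa,\mu}(v)$ is disjoint from $\Gamma^s\setminus\Gamma$, or from $\Gamma^u\setminus\Gamma$, then $\WF^{s,\mu}(v)\cap\Gamma=\emptyset$.
\end{coro}

\subsection{Sharpness in a model}\label{sec:model}
Let $X=(\R/2\pi\Z)^2$ with coordinates $(x,y)$. Let $a(x)$ be real, smooth and periodic, with $a(x)=x$ for $|x|\le2$. For $\gamma\in\R$ consider
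\[
P=D_y\Big(D_t-D_y-\tfrac12(aD_x+D_xa)+i\gamma\Big).
\]
In the region $|x|<2$, $\xi_y>0$ take $\hr=1/\xi_y$, $\phi^u=x$ and $\phi^s=-\xi_x/\xi_y$. Then
\[
\bp=\frac{\xi_t-\xi_y-x\xi_x}{\xi_y},\qquad
\bH_p=\partial_t+(\bp-1)\partial_y-x\partial_x+\xi_x\partial_{\xi_x},
\]
and $\hr^{-1}\{\phi^u,\phi^s\}=1$. So (A1)--(A4) hold with $\nu_{\min}=1$ and $\bp_1=\gamma$. All of the assumptions (1)--(7) of \cite[Section~3.1]{Jia} hold as well.

\begin{prop}\label{prop:sharp}
Let $0<\kappa<|\gamma|$. For some $N$ there is $v\in H^{-N,0}$, supported in $t\ge1$, such that
\[
\WF^{\kappa-1,0}(Pv)\cap\Gamma=\emptyset,\qquad\WF^{0,0}(v)\cap\Gamma\ne\emptyset .
\]
Moreover, for every $s$ the set $\WF^{s,0}(v)$ is disjoint from $\Gamma^s\setminus\Gamma$ if $\gamma>0$, and from $\Gamma^u\setminus\Gamma$ if $\gamma<0$.
\end{prop}

\begin{proof}
Fix $\theta\in(0,\frac13)$ with $\kappa<(1-3\theta)|\gamma|$, and $0\ne\varphi\in C_c^\infty((\frac12,1))$. Let $k$ run over the large powers of $2$. For $t\ge0$ put
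\[
u_k=e^{(\gamma+1/2)t}\varphi(e^tx)\,e^{ik\Phi_k},\qquad\Phi_k=t+y+k^{\theta-1}e^tx .
\]
Then $\|u_k(t)\|_{L^2(X)}=ce^{\gamma t}$, and $P(hu_k)=-ikh'u_k$ for any function $h(t)$. Define an interval $I_k$, an interior point $t_k$ and an endpoint $t_k'$ by the table
\[
\begin{array}{c|ccc}
 & I_k/\log k & t_k/\log k & t_k'/\log k\\ \hline
\gamma>0 & [\theta,1-\theta] & 1-2\theta & \theta\\
\gamma<0 & [0,1-2\theta] & \theta & 1-2\theta
\end{array}
\]
For functions $h_k(t)$ supported in $I_k$, bounded with all derivatives uniformly in $k$, consider
\begin{equation}\label{eq:series}
\sum_ke^{-\gamma t_k}(h_ku_k)(t-k,x,y).
\end{equation}
The summands have disjoint supports. The $k$-th has frequency $k$ in $y$ and polynomially bounded $L^2$ norm, so the sum lies in some $H^{-N}$.

On $\supp(h_ku_k)$ the derivatives of $\Phi_k$ are uniformly bounded, and each derivative of the amplitude costs at most a factor $Ck^{1-\theta}$. At the covectors $d\Phi_k$ over this support,
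\begin{equation}\label{eq:location}
\bp=0,\qquad\tfrac12e^{-t}\le\phi^u\le e^{-t},\qquad|\phi^s|=k^{\theta-1}e^t .
\end{equation}
Suppose that the wavefront set of an operator stays at positive distance from the translates of these covectors. By nonstationary phase, it maps the $k$-th summand to $O(k^{-\infty})$ in every $H^s$. Hence the wavefront set of \eqref{eq:series}, of any order, consists of limits of such translates as $k\to\infty$. In particular it lies over $\tau=0$.

Let $v$ be the sum \eqref{eq:series} with $h_k=1$ at all points of $I_k$ at distance at least $1$ from its endpoints. By \eqref{eq:location}, on $I_k$ we have $\phi^u\le k^{-\theta}$ if $\gamma>0$, and $|\phi^s|\le k^{-\theta}$ if $\gamma<0$. This proves the last assertion.

The function $Pv$ is the sum of two series, one for each endpoint of $I_k$. The terms from $t_k'$ have $H^{\kappa-1}$ norm
\[
O\big(k^\kappa e^{\gamma(t_k'-t_k)}\big)=O\big(k^{\kappa-(1-3\theta)|\gamma|}\big),
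\]
which is summable. Near the other endpoint, $|\phi^s|$ or $\phi^u$ is bounded below by \eqref{eq:location}, so the second series has no wavefront set on $\Gamma$.

Finally, multiply $v$ by $\sum_k\chi_0(t-k-t_k)\in\Psi^0$. The product has the form \eqref{eq:series}, and its wavefront set lies in $\Gamma$ by \eqref{eq:location}. It is not in $L^2$, since its summands are orthogonal and have the same nonzero norm. Hence $\WF^{0,0}(v)$ meets $\Gamma$.
\end{proof}

Thus in this model the thresholds $\kappa>\sup_\Gamma(\pm\bp_1)/\nu_{\min}$ of Theorem~\ref{thm:main} cannot be lowered; we make no claim about the case of equality. To justify Remark~\ref{rmk:printed}, take $s=\mu=0$, $\alpha=\frac78$, $\lambda=\frac12$ and $\kappa=1-\alpha$. For $\gamma=-\frac14$, the function $v$ of Proposition~\ref{prop:sharp} satisfies all the printed hypotheses of \cite[Theorem~1.2]{Jia}, but not its conclusion. For $\gamma=\frac14$ the same is true with $\Gamma^u$ replaced by $\Gamma^s$. Finally, $\gamma=-1$ and $\kappa=1-\lambda\alpha$ show that it is not enough to replace $s-\alpha$ by $s-\lambda\alpha$ while keeping $\Gamma^u$.

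\end{document}
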